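\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\calC{\mathcal{C}}
\def\calE{\mathcal{E}}
\def\calN{\mathcal{N}}
\def\calP{\mathcal{P}}
\def\calV{\mathcal{V}}
\def\frS{\mathfrak{S}}
\def\eps{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the limit theorems for nodal volumes\\ of arithmetic toral eigenfunctions}
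\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be an elliptic form with integer coefficients, and let $F_m$ be the Gaussian trigonometric polynomial on $\T^d$ whose frequencies are the integer solutions of $p(x)=m$. For three classes of forms, Maffucci and Rivera found the asymptotic variance of the nodal volume of $F_m$ and proved a central limit theorem.

We give a short proof of both results. By the divergence theorem, the nodal volume is the integral of an explicit function of $(F_m,\nabla F_m,\nabla^2F_m)$. This function is square integrable when $d\geq2$, so one Gaussian correlation inequality replaces the two-point Kac--Rice formula, its Taylor expansion and the analysis of its singular set. The bounds needed on $4$-correlations follow from equidistribution or from elementary geometry.

We correct the leading constant and some conventions in the original statement. We also show that Berry cancellation occurs only when $\{p=1\}$ is a Euclidean sphere.
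\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Nodal volumes on the torus}

The eigenspaces of an elliptic operator with constant coefficients on $\T^d=\R^d/\Z^d$ are spanned by the plane waves whose frequencies lie on a level set of its symbol. A standard Gaussian element of such an eigenspace is a stationary random field, and the volume of its zero set is a random variable whose law reflects the distribution of lattice points on that level set. For the Laplacian these fields are the \textit{arithmetic random waves}. We are concerned with the fluctuations of the nodal volume for general symbols, as the eigenvalue grows.

\subsection{Earlier work}

For arithmetic random waves, Rudnick and Wigman \cite{RW} computed the mean nodal volume and bounded its variance. The variance asymptotics are due to Krishnapur, Kurlberg and Wigman \cite{KKW} for $d=2$, and to Benatar and Maffucci \cite{BM} for $d=3$. In both cases the expected leading term vanishes, a phenomenon called \textit{Berry cancellation}, and the limit law is not Gaussian \cite{MPRW,Cam}.

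Maffucci and Rivera \cite{MR} considered other symbols, for which the leading term survives and the limit is Gaussian. Their proof starts from the Kac--Rice formula for the second moment. They expand its integrand by an anisotropic version of Berry's method \cite{Berry}, away from a singular set which is treated separately as in \cite{ORW}. They then compare the result with the Wiener chaos expansion of the volume. In many variables, they bound the error by applying Birch's theorem \cite{Birch} to a system of four forms.

Later, Stecconi and Todino \cite{ST1} simplified the chaos expansion of general Gaussian nodal volumes. They bound each chaos separately, with a constant exponential in its order, and in \cite{ST2} they combine the expansion with the Kac--Rice formula to bound the full variance under decay assumptions on the correlations. Gass \cite{Gass} gave spectral criteria for the cancellation of the second chaos for fields on $\R^d$. The argument below needs neither the full expansion of the volume nor a two-point intensity.

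\subsection{Setting and statement of results}

Fix $d\geq2$ and a form $p\in\Z[X_1,\dots,X_d]$ of degree $2k$ which is positive on $\R^d\setminus\{0\}$. For $m\geq1$ put
\[
\Sigma_p=\{x\in\R^d:p(x)=1\},\qquad \Lambda_m=\Sigma_p\cap m^{-1/2k}\Z^d,\qquad \calN_m=|\Lambda_m|,\qquad L_m=4\pi^2m^{1/k}.
\]
When $\calN_m>0$, let
\[
F_m(x)=\frac1{\sqrt{\calN_m}}\sum_{\lambda\in\Lambda_m}\zeta_\lambda e^{i\sqrt{L_m}\langle\lambda,x\rangle},\qquad \calV_m=\Vol_{d-1}\{x\in\T^d:F_m(x)=0\},
\]
where the $\zeta_\lambda$ are standard complex Gaussians, independent except that $\zeta_{-\lambda}=\overline{\zeta_\lambda}$.

Let $\mu_m$ be the uniform probability measure on $\Lambda_m$. Let $\sigma_p$ be the probability measure on $\Sigma_p$ proportional to $dS/|\nabla p|$, where $dS$ is surface area. By Euler's identity, the $\sigma_p$-measure of a set is proportional to the volume of the cone joining it to the origin. So if $\Sigma_p$ is an ellipsoid, any linear map onto the unit sphere takes $\sigma_p$ to the uniform measure. For a positive definite matrix $A$ define
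\[
\Upsilon(A)=\int_0^\infty\big(1-\det(I+tA)^{-1/2}\big)\frac{dt}{t^{3/2}},\qquad
\Psi(A)=\int_0^\infty\det(I+tA)^{-1/2}(I+tA)^{-1}\frac{dt}{t^{1/2}}.
\]
Both are smooth in $A$. Finally, set
\[
\Omega=\int xx^T\,d\sigma_p(x),\qquad \Xi(x)=\frac{\langle x,\Psi(\Omega)x\rangle}{\Upsilon(\Omega)}.
\]
The matrix $\Omega$ is positive definite. We define $\Omega_m$ and $\Xi_m$ in the same way, with $\mu_m$ in place of $\sigma_p$.

\paragraph{Variance.} The first result is \cite[Theorem 1.12]{MR}, with the corrections listed below.

\begin{thm}\label{thm:variance}
Define $\calE_m$ by
\[
\frac{\Var(\calV_m)}{\E[\calV_m]^2}=\frac1{2\calN_m}\int_{\Sigma_p}(\Xi-1)^2\,d\sigma_p+\calE_m.
\]
In each of the following cases there is a sequence $\frS\subset\N$ along which $\calN_m\to\infty$ and the stated bounds hold.
\begin{enumerate}[label=(\Alph*)]
\item Let $2k=2$, $d=2$, and let the discriminant of $p$ be fundamental with one class per genus.\footnote{This covers the list $\mathfrak D$ of \cite{MR}, which is taken from \cite[section 4.1]{Dias}.} Then $\frS$ has positive density among the values of $p$, and $\calE_m=O(\calN_m^{-2})$.
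\item Let $2k=2$, $d=3$. Then $\frS$ has positive density in $\N$ and, for every $\eps>0$,
\[
\calE_m=O\big(\calN_m^{-1-\frac1{14}+\eps}\big),\qquad \calE_m=O\big(m^{-\frac12-\frac1{28}+\eps}\big).
\]
\item Let $p$ satisfy Birch's condition
\begin{equation}\label{eq:birch}
d-d'>2^{2k}(2k-1),\qquad\text{where } d'=\dim\{x\in\C^d:\nabla p(x)=0\}.
\end{equation}
Then $\frS$ has positive density in $\N$ and, for some $\delta>0$,
\[
\calE_m=O\big(\calN_m^{-1-\delta}\big),\qquad \calE_m=O\big(m^{-(\frac d{2k}-1)(1+\delta)}\big).
\]
\end{enumerate}
\end{thm}

\paragraph{Limit law.} The second result contains \cite[Theorem 1.15]{MR}.

\begin{thm}\label{thm:clt}
Suppose that $\Sigma_p$ is not a Euclidean sphere. Let $\frS$ be the sequence of Theorem \ref{thm:variance} or, for arbitrary $p$, any sequence along which $\mu_m\to\sigma_p$ weakly. Then $(\calV_m-\E[\calV_m])/\sqrt{\Var(\calV_m)}$ converges in law along $\frS$ to a standard normal variable.
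\end{thm}

In case (A), weak convergence holds along a sequence of density one among the values of $p$ \cite[Theorem 3]{Dias}. Hence Theorem \ref{thm:clt} also covers the sequence used in \cite{MR}.

\paragraph{Comparison with the original statements.} Four points in \cite{MR} need correction.
\begin{enumerate}[label=(\roman*)]
\item The leading constant is printed there as $\pi$. Its value is $1/2$: a factor $2\pi$ appears in the proof of \cite[Lemma 4.2]{MR} and is missing from the statement of that lemma.
\item Two descriptions of $\sigma_p$ are given in \cite[Definition 1.10]{MR}, and in general they differ. We use the first, which is the limit of the measures $\mu_m$.
\item The values of a positive binary quadratic form have density zero, so the density in (A) must be relative, as it is in the proof in \cite{MR}. That proof also leaves an additional error $\calN_m^{-1}(\log m)^{-\frac12\log\frac\pi2+\eps}$. We obtain the stated bound $O(\calN_m^{-2})$ by choosing a different sequence.
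\item In (C), the hypothesis of \cite{MR} is $\min\{d,2(d-\overline d)\}>5\cdot2^{2k+1}(2k-1)$, where $\overline d$ is the largest corank of $\nabla^2p(x)$ over real $x\neq0$. The form $|x|^4$ satisfies this for large $d$ but takes only square values, so the statement fails for it. The theorems of Birch and Magyar used in \cite{MR} concern complex points, and the corank should be taken over those. Then $d'\leq\overline d$, because the tangent spaces of $\{\nabla p=0\}$ lie in the kernel of the Hessian, and the hypothesis implies \eqref{eq:birch}.
\end{enumerate}
In all other respects our statements are at least as strong. The exponent $1/14$ in (B) replaces $1/111$. For quadratic forms, (C) requires $d\geq5$ in place of $d\geq41$. The central limit theorem of \cite{MR} assumes that $\Psi(\Omega)^{-1/2}\Sigma_p$ is not a sphere. This implies our assumption, since $\Psi(\Omega)$ is scalar when $\Sigma_p$ is a sphere.

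\subsection{Notation and standard facts}

Constants implied by $O$, $\ll$ and $\asymp$ may depend on $p$, and on $\eps$ where it occurs in an exponent. We write $\|\cdot\|$ for the operator norm. The arithmetic enters through the \textit{$4$-correlations} and the moments of order at most four:
\[
\calC_{4;m}=\{(\lambda_1,\dots,\lambda_4)\in\Lambda_m^4:\lambda_1+\dots+\lambda_4=0\},\qquad
\Delta_m=\max_{|\alpha|\leq4}\Big|\int x^\alpha\,d\mu_m-\int x^\alpha\,d\sigma_p\Big|.
\]

Let $Z\sim N(0,A)$. Taking expectations in $\sqrt{2\pi}\,|Z|=\int_0^\infty(1-e^{-t|Z|^2/2})t^{-3/2}dt$, as in \cite{Berry,MR}, and differentiating the definition of $\Upsilon$, we get
\begin{equation}\label{eq:upsilon}
\Upsilon(A)=\sqrt{2\pi}\,\E|Z|,\qquad \frac{d}{dt}\Big|_{t=0}\Upsilon(A+txx^T)=\frac12\langle x,\Psi(A)x\rangle.
\end{equation}
Let $F$ be a smooth centred stationary Gaussian field on $\T^d$ with $(F(0),\nabla F(0))$ non-degenerate. By \cite[Proposition 6.11 and Theorem 6.8]{AW}, almost surely $F$ and $\nabla F$ have no common zero, and
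\begin{equation}\label{eq:mean}
\E\big[\Vol_{d-1}\{F=0\}\big]=\frac{\E|\nabla F(0)|}{\sqrt{2\pi\E[F(0)^2]}}.
\end{equation}
In particular $\E[\calV_m]=\sqrt{L_m}\,\Upsilon(\Omega_m)/2\pi$ when $\Omega_m$ is positive definite.

\subsection{Outline of the proof and plan of the paper}

The main task is to approximate $\calV_m$ in $L^2$ by a quadratic polynomial in the $\zeta_\lambda$. We start from a closed formula for the nodal volume, of the kind found by Angst and Poly \cite{AP} and extended to manifolds by Jubin \cite{Jubin}. Its integrand contains no Dirac mass and blows up only like $(F^2+|\nabla F|^2)^{-1/2}$. As $(F,\nabla F)$ has at least three components, the integrand is square integrable. It is also even. After subtracting its quadratic part we can therefore apply Arcones' inequality \cite{Arcones} with exponent four at every pair of points, however strongly correlated. Both ingredients are known, and the simplification comes from using them together.

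Section \ref{s:arithmetic} bounds $\Delta_m$ and $|\calC_{4;m}|$. Section \ref{s:main} deduces the theorems from two propositions, which are proved in sections \ref{s:approx} and \ref{s:second}. Section \ref{s:cancellation} determines when the leading term vanishes, and Appendix \ref{s:ellipses} constructs the sequence in case (A). We use no result of \cite{MR}. Like that paper, we quote the classical equidistribution theorems for lattice points and primes, and we state each one where it is used.

\section{Equidistribution and correlations: the arithmetic input}\label{s:arithmetic}

This section and Appendix \ref{s:ellipses} establish the following estimates.

\begin{prop}\label{prop:arithmetic}
In each case of Theorem \ref{thm:variance} there is a sequence $\frS$, with the density stated there, along which $\calN_m\to\infty$ and, respectively,
\begin{enumerate}[label=(\Alph*)]
\item $\Delta_m\ll\calN_m^{-1}$ and $|\calC_{4;m}|\ll\calN_m^2$;
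\item $\calN_m=m^{1/2+o(1)}$, $\Delta_m\ll m^{-1/28+\eps}$ and $|\calC_{4;m}|\ll\calN_m^{5/2}$;
\item $\calN_m\asymp m^{\frac d{2k}-1}$, $\Delta_m\ll\calN_m^{-\delta}$ and $|\calC_{4;m}|\ll\calN_m^{3-\delta}$, for some $\delta>0$.
\end{enumerate}
\end{prop}

\subsection{Quadratic forms in two and three variables}

\paragraph{Correlations.} We use the double count of Zygmund \cite{Zyg} for $d=2$, and that of Erd\H{o}s's unit distance bound \cite{Erdos} for $d=3$. Let $n(v)=|\Lambda_m\cap(v+\Lambda_m)|$, so that $\sum_vn(v)=\calN_m^2$ and $\sum_vn(v)^2=|\calC_{4;m}|$. For $d\in\{2,3\}$, any $d$ distinct points of $\R^d$ lie on at most two unit spheres, and hence, by a linear change of variables, on at most two translates of $\Sigma_p$. Therefore
\[
\sum_v\binom{n(v)}d\leq2\binom{\calN_m}d,\qquad\text{and so}\qquad \sum_vn(v)^d\ll\calN_m^d+\sum_vn(v)\ll\calN_m^d.
\]
For $d=2$ this is the required bound. For $d=3$, Cauchy--Schwarz gives $|\calC_{4;m}|\ll(\calN_m^2\cdot\calN_m^3)^{1/2}$.

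\paragraph{Moments.} Case (A) is treated in Appendix \ref{s:ellipses}. For case (B), call a polynomial \textit{$p$-harmonic} if it is harmonic in linear coordinates in which $p=|x|^2$.

\begin{thm}[\cite{Iwaniec,Duke,DSP}]\label{thm:duke}
Let $p$ be a positive definite integral ternary quadratic form. Let $m\to\infty$ through the squarefree integers represented by $p$ over $\Z_\ell$ for every prime $\ell$. Then $\calN_m=m^{1/2+o(1)}$ and, for each homogeneous $p$-harmonic polynomial $P$ of degree $j\geq1$,
\[
\sum_{\lambda\in\Lambda_m}P(\lambda)\ll_{P,\eps}m^{13/28+\eps}.
\]
\end{thm}

The last estimate is the bound $m^{\kappa/2-2/7+\eps}$ for the coefficients of the theta series attached to $P$, a cusp form of weight $\kappa=j+3/2$. On $\Sigma_p$, any polynomial equals its $\sigma_p$-mean plus a finite sum of such $P$. Hence $\Delta_m\ll m^{-1/28+\eps}$.

It remains to find a set of positive density to which the theorem applies. Dividing $p$ and $m$ by a common constant, we may assume that $p$ is primitive. Then $p$ takes a value $a$ prime to $b=8\det\nabla^2p$. Let $\frS$ consist of the large squarefree $m\equiv a\pmod b$. If $\ell\mid b$, then $m/a$ is a square in $\Z_\ell$, so $p$ represents $m$ over $\Z_\ell$. If $\ell\nmid b$, then $p$ is a unimodular ternary form over $\Z_\ell$ with $\ell$ odd, so it represents all of $\Z_\ell$. This proves case (B) of Proposition \ref{prop:arithmetic}.

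\subsection{Forms in many variables}

Here the correlation bound will follow from equidistribution. Put $g(x,y,z)=p(x+y+z)-1$. Since $p$ is even,
\begin{equation}\label{eq:c4}
|\calC_{4;m}|/\calN_m^3=\mu_m^{\otimes3}\{g=0\}.
\end{equation}

\begin{lemma}\label{lem:sublevel}
For every $p$ there is $c>0$ such that $\sigma_p^{\otimes3}\{|g|\leq\tau\}\ll\tau^c$ for $0<\tau\leq1$. Consequently, $|\calC_{4;m}|=o(\calN_m^3)$ along any sequence on which $\mu_m\to\sigma_p$ weakly.
\end{lemma}
\begin{proof}
The function $g$ is analytic on the compact connected manifold $\Sigma_p^3$, and $g(x,x,x)=3^{2k}-1\neq0$. So in a chart around each of its zeros, some directional derivative of some order $j\geq1$ is bounded away from zero. On each segment in that direction, the set $\{|g|\leq\tau\}$ then has length $O(\tau^{1/j})$. Fubini's theorem and compactness give the first claim. The second follows from \eqref{eq:c4} and the portmanteau theorem, as $\{g=0\}$ is a closed null set.
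\end{proof}

Write $\widehat\nu(t)=\int e^{2\pi i\langle x,t\rangle}d\nu(x)$ and $R=m^{1/2k}$.

\begin{thm}[Birch \cite{Birch}, Magyar \cite{Magyar}]\label{thm:magyar}
Assume \eqref{eq:birch}. Then $\calN_m\asymp R^{d-2k}$ along an infinite arithmetic progression $\frS$. Moreover, there is $\gamma\in(0,1)$ such that, uniformly in $m$ and $\xi\in\R^d$,
\[
R^{2k-d}\sum_{x\in\Z^d,\ p(x)=m}e^{2\pi i\langle x,\xi\rangle}=\sum_{q\geq1}\sum_{l\in\Z^d}a_{q,l}(m)\,\psi(q\xi-l)\,\widehat\sigma_p\big(R(\xi-l/q)\big)+O(R^{-\gamma}).
\]
Here the coefficients $a_{q,l}(m)=O(q^{-1-\gamma})$ do not depend on $\xi$, and $\psi$ is a fixed smooth function supported in $[-\frac12,\frac12]^d$ and equal to $1$ near $0$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:arithmetic} in case (C)]
Take $m\in\frS$ and $\xi=t/R$ with $|t|\leq R^{1/2}$. For $q$ below a small multiple of $R^{1/2}$, only $l=0$ contributes and $\psi(q\xi)=1$. The other $q$ contribute $O(R^{-\gamma/2})$. Thus $\widehat\mu_m(t)=s_m\widehat\sigma_p(t)+O(R^{-\gamma/2})$ with $s_m$ independent of $t$, and $t=0$ shows that $s_m=1+O(R^{-\gamma/2})$. It follows that
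\[
|\widehat\mu_m(t)-\widehat\sigma_p(t)|\ll(1+|t|)R^{-\gamma/2}\qquad(t\in\R^d),
\]
the bound being trivial for $|t|>R^{1/2}$. The same bound then holds for the threefold product measures. Let $B\subset\R^{3d}$ be a fixed ball containing $\Sigma_p^3$ in its interior. By a smooth cut-off and Fourier inversion, every smooth $\phi$ satisfies
\[
\Big|\int\phi\,d\mu_m^{\otimes3}-\int\phi\,d\sigma_p^{\otimes3}\Big|\ll R^{-\gamma/2}\|\phi\|_{C^{3d+2}(B)}.
\]
Taking $\phi$ to be a monomial gives $\Delta_m\ll R^{-\gamma/2}$. Next take $\phi=\beta(g/\tau)$, where $\beta\geq0$ is smooth, supported in $[-1,1]$, and $\beta(0)=1$. By \eqref{eq:c4} and Lemma \ref{lem:sublevel},
\[
|\calC_{4;m}|/\calN_m^3\ll\tau^c+R^{-\gamma/2}\tau^{-3d-2}.
\]
Choosing $\tau$ to be a small negative power of $R$ completes the proof.
\end{proof}

\section{Two intermediate results and proof of Theorems \ref{thm:variance} and \ref{thm:clt}}\label{s:main}

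Let $\calP_m\subset L^2(\PP)$ be the space of polynomials of degree at most two in $(\zeta_\lambda)_{\lambda\in\Lambda_m}$. The next two propositions hold for every $p$. In both we assume that $\Omega_m\geq aI$ for some $a>0$, on which the implied constants may depend.

\begin{prop}[Quadratic approximation]\label{prop:approx}
The variable $\calV_m$ is square integrable, and there is a real-valued $Q\in\calP_m$ with
\[
\E\big[(\calV_m-Q)^2\big]\ll L_m|\calC_{4;m}|/\calN_m^4.
\]
\end{prop}

\begin{prop}[The quadratic part]\label{prop:second}
The orthogonal projection of $\calV_m-\E[\calV_m]$ onto $\calP_m$ is
\[
\calV_m[2]=\frac{\E[\calV_m]}{\calN_m}\sum_{\lambda\in\Lambda_m/\pm}\big(\Xi_m(\lambda)-1\big)\big(|\zeta_\lambda|^2-1\big).
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:variance} and \ref{thm:clt}]
By Proposition \ref{prop:arithmetic} and Lemma \ref{lem:sublevel}, we have $\Delta_m\to0$ and $|\calC_{4;m}|=o(\calN_m^3)$ along each of the sequences in question. In particular $\calN_m\to\infty$, because $|\calC_{4;m}|\geq\calN_m^2$. Also $\Omega_m\to\Omega$. So, after discarding finitely many $m$, both propositions apply and $\E[\calV_m]^2\asymp L_m$.

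Write $\calV_m=\E[\calV_m]+\calV_m[2]+\mathcal R_m$. The remainder $\mathcal R_m$ is orthogonal to $\calP_m$, and $\E[\mathcal R_m^2]\leq\E[(\calV_m-Q)^2]$. The $\calN_m/2$ variables $|\zeta_\lambda|^2$ are independent exponentials with mean and variance one. Hence
\begin{equation}\label{eq:variance}
\frac{\Var(\calV_m)}{\E[\calV_m]^2}=\frac{\Var(\calV_m[2])+\E[\mathcal R_m^2]}{\E[\calV_m]^2}=\frac1{2\calN_m}\int(\Xi_m-1)^2\,d\mu_m+O\Big(\frac{|\calC_{4;m}|}{\calN_m^4}\Big).
\end{equation}
The last integral is a smooth function of the moments of $\mu_m$ of order at most four, so it equals $\int(\Xi-1)^2d\sigma_p+O(\Delta_m)$. Thus
\[
\calE_m\ll\frac{\Delta_m}{\calN_m}+\frac{|\calC_{4;m}|}{\calN_m^4},
\]
and Theorem \ref{thm:variance} follows from Proposition \ref{prop:arithmetic}.

If $\Sigma_p$ is not a sphere, then $\int(\Xi-1)^2d\sigma_p>0$ by Proposition \ref{prop:cancellation} below. In that case $\Var(\calV_m[2])\asymp L_m/\calN_m$, whereas $\E[\mathcal R_m^2]=o(L_m/\calN_m)$. Moreover,
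\[
\frac{\calV_m[2]}{\sqrt{\Var(\calV_m[2])}}=\sum_{\lambda\in\Lambda_m/\pm}c_\lambda(|\zeta_\lambda|^2-1),\qquad \sum c_\lambda^2=1,\qquad \max|c_\lambda|\ll\calN_m^{-1/2}.
\]
Lyapunov's central limit theorem now gives Theorem \ref{thm:clt}.
\end{proof}

\section{Quadratic approximation: proof of Proposition \ref{prop:approx}}\label{s:approx}

In this section we write $F=F_m$ and $D=L_m^{-1/2}\nabla$.

\subsection{Two lemmas}

For $(u,v,H)\in\R\times\R^d\times\R^{d\times d}$ with $\eta=(u^2+|v|^2)^{1/2}>0$, put
\[
G(u,v,H)=\frac{\sgn u}2\left(\frac{u|v|^2+\langle v,Hv\rangle}{\eta^3}-\frac{\tr H}\eta\right).
\]
The function $G$ is even in $(u,v,H)$, is affine in $H$, and satisfies $|G|\ll1+\|H\|/\eta$.

\begin{lemma}[cf.\ \cite{AP,Jubin}]\label{lem:closed}
Almost surely, $\calV_m=\sqrt{L_m}\int_{\T^d}G(F,DF,D^2F)\,dx$.
\end{lemma}
\begin{proof}
Almost surely the vector field $W=DF/(F^2+|DF|^2)^{1/2}$ is smooth. On the nodal set it is the unit normal pointing into $\{F>0\}$. The divergence theorem on $\{F>0\}$ and on $\{F<0\}$ gives $\calV_m=-\frac12\int\sgn(F)\dive W$. Expanding the divergence gives the formula.
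\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 1]{Arcones}}]\label{lem:arcones}
Let $X,Y$ be jointly Gaussian vectors, each of law $N(0,\Gamma)$ with $\Gamma$ invertible, and let $r=\E[XY^T]$. If $h\in L^2(N(0,\Gamma))$ is real and orthogonal to all polynomials of degree at most three, then
\[
|\E[h(X)h(Y)]|\leq\|\Gamma^{-1}\|^4\,\|r\|^4\,\E[h(X)^2].
\]
\end{lemma}
\begin{proof}
The singular value decomposition of $\Gamma^{-1/2}r\Gamma^{-1/2}$ gives invertible linear images $X'$ of $X$ and $Y'$ of $Y$ such that the $(X_i',Y_i')$ are independent pairs of standard normals, with correlations $0\leq\rho_i\leq\min\{1,\|\Gamma^{-1}\|\|r\|\}$. Expand $h(X)$ and $h(Y)$ in the orthonormal Hermite polynomials of $X'$ and $Y'$ respectively. The coefficients $a_\alpha$ and $b_\alpha$ vanish for $|\alpha|\leq3$, so
\[
\E[h(X)h(Y)]=\sum_{|\alpha|\geq4}a_\alpha b_\alpha\prod_i\rho_i^{\alpha_i}.
\]
Since $\sum a_\alpha^2=\sum b_\alpha^2=\E[h(X)^2]$, Cauchy--Schwarz finishes the proof.
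\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
The components of $(F,DF,D^2F)$ satisfy linear relations, which we remove by adding noise to the Hessian. Let $M$ be a $d\times d$ matrix of independent copies of $F$, independent of $F$, and consider the stationary Gaussian field
\[
X=(F,\ DF,\ D^2F+M).
\]
As $G$ is affine in its last argument and $M$ is centred, Lemma \ref{lem:closed} gives
\begin{equation}\label{eq:conditional}
\calV_m=\sqrt{L_m}\int_{\T^d}\E[G(X(x))\mid F]\,dx.
\end{equation}

Each entry of $r(x)=\E[X(x)X(0)^T]$ has the form $\calN_m^{-1}\sum_{\lambda\in\Lambda_m}b_\lambda e^{i\sqrt{L_m}\langle\lambda,x\rangle}$, with $b_\lambda=O(1)$ because $\Sigma_p$ is bounded. Expanding the fourth power of each entry and integrating, we find
\begin{equation}\label{eq:fourth}
\int_{\T^d}\|r(x)\|^4\,dx\ll|\calC_{4;m}|/\calN_m^4.
\end{equation}
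The matrix $\Gamma=r(0)$ is bounded. The covariance of $(F(0),DF(0))$ is $\diag(1,\Omega_m)$, and given this vector the remaining block of $X(0)$ has covariance at least the identity. So $\det\Gamma\geq\det\Omega_m\gg1$, and therefore $\|\Gamma^{-1}\|\ll1$.

Write $X(0)=(u,v,H)$. The vector $(u,v)$ has a bounded density on $\R^{d+1}$ and $d+1>5/2$, so $\E[\eta^{-5/2}]\ll1$. By H\"older's inequality,
\[
\E[G(X(0))^2]\ll1+\E[\|H\|^{10}]^{1/5}\,\E[\eta^{-5/2}]^{4/5}\ll1.
\]

Let $P$ be the orthogonal projection of $G$ in $L^2(N(0,\Gamma))$ onto the polynomials of degree at most two. The function $h=G-P$ is even, so it is orthogonal to all polynomials of degree at most three, and $\E[h(X(0))^2]\ll1$. Define $Q$ by the right-hand side of \eqref{eq:conditional} with $P$ in place of $G$. Then $Q\in\calP_m$. By Jensen's inequality, stationarity, Lemma \ref{lem:arcones} and \eqref{eq:fourth},
\[
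\frac{\E[(\calV_m-Q)^2]}{L_m}\leq\E\Big[\Big(\int_{\T^d}h(X(x))\,dx\Big)^2\Big]=\int_{\T^d}\E[h(X(x))h(X(0))]\,dx\ll\frac{|\calC_{4;m}|}{\calN_m^4}.\qedhere
\]
\end{proof}

\section{The quadratic part: proof of Proposition \ref{prop:second}}\label{s:second}

In \cite{MR,ST1} the second chaos is read off the Hermite expansion. Here it is enough to differentiate the mean with respect to the variance of one Fourier coefficient.

\begin{proof}[Proof of Proposition \ref{prop:second}]
Translating $F_m$ by $x$ multiplies each $\zeta_\lambda$ by $e^{i\sqrt{L_m}\langle\lambda,x\rangle}$ and preserves their joint law. It fixes $\calV_m$, the constants and each $|\zeta_\lambda|^2$. These variables are therefore orthogonal to the monomials $\zeta_\lambda$, and to $\zeta_\lambda\zeta_{\lambda'}$ when $\lambda+\lambda'\neq0$. The other monomials in $\calP_m$ span a space with orthonormal basis $1$ and $|\zeta_\lambda|^2-1$, $\lambda\in\Lambda_m/\pm$. So we need only compute $\E[\calV_m(|\zeta_\lambda|^2-1)]$.

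Fix $\lambda$ and multiply $\zeta_{\pm\lambda}$ by $\sqrt s$, with $s$ near $1$. The new field is again stationary. With $t=2(s-1)/\calN_m$, its variance is $1+t$ and its gradient has covariance $L_m(\Omega_m+t\lambda\lambda^T)$. The new law of the coefficients has density $s^{-1}e^{(1-1/s)|\zeta_\lambda|^2}$ with respect to the old one. By \eqref{eq:upsilon} and \eqref{eq:mean},
\[
\E\big[\calV_m\,s^{-1}e^{(1-1/s)|\zeta_\lambda|^2}\big]=\frac{\sqrt{L_m}}{2\pi}\cdot\frac{\Upsilon(\Omega_m+t\lambda\lambda^T)}{\sqrt{1+t}}.
\]
Since $\calV_m\in L^2$, we may differentiate under the expectation at $s=1$. Using \eqref{eq:upsilon} again,
\[
\E\big[\calV_m(|\zeta_\lambda|^2-1)\big]=\frac{\E[\calV_m]}{\calN_m}\big(\Xi_m(\lambda)-1\big).\qedhere
\]
\end{proof}

\section{Berry cancellation occurs only for spheres}\label{s:cancellation}

Maffucci and Rivera studied cancellation for the forms $ax_1^2+x_2^2+x_3^2$ with $a$ large, and asked for a criterion valid for all ellipsoids \cite[sections 1.3 and 6]{MR}. The following proposition provides one.

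\begin{prop}\label{prop:cancellation}
We have $\int(\Xi-1)^2d\sigma_p=0$ if and only if $\Sigma_p$ is a Euclidean sphere.
\end{prop}
\begin{proof}
The integral vanishes exactly when $\Xi=1$ on $\Sigma_p$. Since $\Sigma_p$ meets every ray from the origin, it is then the ellipsoid $\{\Xi=1\}$. So in both directions we may assume that $\Sigma_p$ is an ellipsoid, with semi-axes $a_ie_i$ for an orthonormal basis $(e_i)$. In this basis $\Omega=\diag(\omega_i)$, where $\omega_i=a_i^2/d$. Let $Z_i=\sqrt{\omega_i}\,\xi_i$ with independent standard normals $\xi_i$. By \eqref{eq:upsilon},
\[
\Xi(a_ie_i)=2d\,\omega_i\frac{\partial}{\partial\omega_i}\log\E|Z|=d\,\frac{\E[Z_i^2/|Z|]}{\E|Z|}.
\]
For a sphere this equals $1$ by symmetry, and the basis is arbitrary, so $\Xi=1$ on $\Sigma_p$.

Otherwise we may assume $\omega_1>\omega_2$. Put $U=\sum_{i\geq3}Z_i^2$. The function $s/\sqrt{s+t+U}$ increases in $s$ and decreases in $t$, so
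\[
\E\frac{Z_1^2}{|Z|}=\E\frac{\omega_1\xi_1^2}{\sqrt{\omega_1\xi_1^2+\omega_2\xi_2^2+U}}>\E\frac{\omega_2\xi_1^2}{\sqrt{\omega_2\xi_1^2+\omega_1\xi_2^2+U}}=\E\frac{Z_2^2}{|Z|}.
\]
Hence $\Xi$ is not constant on $\Sigma_p$.
\end{proof}

\appendix

\section{On the moments of lattice points on ellipses}\label{s:ellipses}

We construct the sequence in case (A) of Proposition \ref{prop:arithmetic}. This is needed only for the error term $O(\calN_m^{-2})$. The weaker bound reached in the proof in \cite{MR} follows directly from \eqref{eq:variance} and \cite[Theorem 3]{Dias}. As in Erd\H{o}s and Hall \cite{EH} and in \cite{Dias}, the relevant exponential sums factor over primes. We treat their logarithms as centred random walks, in the manner of the Erd\H{o}s--Kac theorem.

Let $K\subset\C$ be the imaginary quadratic field with the same discriminant as $p$, and let $w\geq2$ be its number of units. Having one class per genus means that the square of every ideal is principal. Below, $\ell$ denotes a split prime, $(\ell)=\mathfrak l\,\overline{\mathfrak l}$. The ideal $\mathfrak l/\overline{\mathfrak l}=\mathfrak l^2/(\ell)$ has a generator $z$ of modulus one, and we define $\theta_\ell\in[0,\pi]$ by $z^w=e^{\pm i\theta_\ell}$. We use three classical facts.
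\begin{enumerate}[label=(\alph*)]
\item Each ideal class contains $\sim x/(h_K\log x)$ prime ideals of norm at most $x$, where $h_K$ is the class number.
\item For some $c_0>0$, uniformly over intervals $J\subset[0,\pi]$,
\[
|\{\ell\leq x:\theta_\ell\in J\}|=\frac{|J|}{2\pi}\operatorname{Li}(x)+O\big(xe^{-c_0\sqrt{\log x}}\big).
\]
\item The number of values of $p$ up to $x$ is $\sim\kappa_p\,x/\sqrt{\log x}$, with $\kappa_p>0$.
\end{enumerate}
Fact (c) is due to Bernays \cite{Bernays}. Facts (a) and (b) are contained in Kubilius's prime ideal theorem in sectors (see \cite{Kubilius} and \cite[Theorem 1]{Dias}), since $\pm\theta_\ell$ is, modulo $2\pi$, equal to $2w$ times the argument of an ideal number of $\mathfrak l$.

\paragraph{Reduction to two products.} There is an ideal $\mathfrak a=\Z\alpha_1+\Z\alpha_2$ with $p(x)=|x_1\alpha_1+x_2\alpha_2|^2/N\mathfrak a$. The solutions of $p(x)=m$ correspond to the generators $\alpha$ of the principal ideals $\mathfrak{ab}$, with $\mathfrak b$ integral of norm $m$. Put $W_j(m)=\sum_\alpha(\alpha/|\alpha|)^j$. In these coordinates $\Sigma_p$ is a circle and $\sigma_p$ is uniform, so $\calN_m\Delta_m\ll\max_{1\leq j\leq4}|W_j(m)|$. Multiplication by units shows that $W_j=0$ unless $w\mid j$. Therefore $\calN_m\to\infty$ and $\Delta_m\ll\calN_m^{-1}$ along
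\[
\frS_0=\{m\geq3:\ \calN_m\geq\log\log m,\ |W_w(m)|\leq2w,\ |W_{2w}(m)|\leq2w\}.
\]
Suppose that $m$ is a value of $p$ and a product of $\omega(m)$ distinct split primes. The ideals of norm $m$ arise from any one of them by conjugating prime factors, so they all lie in one class, and
\begin{equation}\label{eq:product}
\calN_m=w2^{\omega(m)},\qquad |W_{jw}(m)|=w\prod_{\ell\mid m}|1+e^{ij\theta_\ell}|.
\end{equation}

\paragraph{A random integer.} Let $y$ be large and $T=\frac12\log\log y$. By (b) and partial summation, the sum of $1/(\ell+1)$ over $\ell\leq y$ with $\theta_\ell\in J$ is $T|J|/\pi+O(1)$. Integrating by parts, for continuous $f$ on $[0,\pi]$ with mean value $\langle f\rangle$ we obtain
\begin{equation}\label{eq:bv}
\sum_{\ell\leq y}\frac{f(\theta_\ell)}{\ell+1}=T\langle f\rangle+O(\|f\|_{BV}),
\end{equation}
where $\|f\|_{BV}$ is the supremum norm plus the total variation. Form a random squarefree integer $n$ by including each $\ell\leq y$ as a factor, independently, with probability $1/(\ell+1)$. Each possible value $n$ has probability $1/(n\Pi)$, where $\Pi=\prod_{\ell\leq y}(1+1/\ell)\asymp\sqrt{\log y}$.

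The functions $f_j(\theta)=\log|1+e^{ij\theta}|$, $j=1,2$, lie in $L^2[0,\pi]$ and have mean zero. They are linearly independent, since their singularities are at different points. The truncations $\tilde f_j=\max\{f_j,-\log T\}$ satisfy $\langle\tilde f_j\rangle=O(1/T)$ and $\|\tilde f_j\|_{BV}=O(\log T)$. Put $S_j=\sum_{\ell\mid n}\tilde f_j(\theta_\ell)$. By \eqref{eq:bv},
\[
\E[S_j]=O(\log T),\qquad \Cov(S_i,S_j)=T\big(\langle f_if_j\rangle+o(1)\big).
\]
The vector $(S_1,S_2)$ is a sum of independent terms of size $O(\log T)$. By Lindeberg's theorem, $(S_1,S_2)/\sqrt T$ converges in law to a non-degenerate centred Gaussian vector. Thus $\PP(S_1\leq0,\,S_2\leq0)\to3c$ for some constant $c>0$.

Now take $y=x^{c/3}$ with $x\to\infty$. As $\E[\log n]\leq\log y+O(1)$, Markov's inequality gives $\PP(n>x^{1/3})\leq c+o(1)$. The number $\omega(n)$ has mean and variance $T+O(1)$, so $\PP(\omega(n)<T/2)\to0$. Call $n$ \textit{good} if
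\[
S_1\leq0,\qquad S_2\leq0,\qquad n\leq x^{1/3},\qquad \omega(n)\geq T/2.
\]
For large $x$ this event has probability at least $c$. Hence $\sum_{n\text{ good}}1/n\geq c\,\Pi\gg\sqrt{\log x}$.

\paragraph{Counting.} Fix $0<\tau\leq1$ and let $x$ be large in terms of $\tau$. For each good $n$, choose an ideal $\mathfrak n$ of norm $n$. By (a), there are $\gg\tau x/(n\log x)$ split primes $q\in(x/n,(1+\tau)x/n]$ which are norms of ideals in the class of $(\mathfrak{an})^{-1}$. Each product $m=nq$ is a value of $p$, and it determines $n$ and $q$ because $q>n$. By \eqref{eq:product},
\[
|W_{jw}(m)|\leq2we^{S_j}\leq2w\quad(j=1,2),\qquad \calN_m\geq2^{T/2}\geq\log\log m,
\]
so $m\in\frS_0$. Summing over good $n$, we find $\gg\tau x/\sqrt{\log x}$ elements of $\frS_0$ in $(x,(1+\tau)x]$, with a constant independent of $\tau$. By (c), they make up at least a fixed proportion $c'>0$ of the values of $p$ in that interval.

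In particular $\frS_0$ has positive lower density among the values of $p$. To obtain an exact density, split the large integers into consecutive intervals of this kind with $\tau\to0$ slowly, and keep in each interval only enough elements of $\frS_0$ to make up a proportion $c'+o(1)$. The resulting sequence $\frS$ has relative density $c'$. This completes the proof of Proposition \ref{prop:arithmetic}.\qed

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AP}
J.~Angst and G.~Poly.
On the absolute continuity of random nodal volumes.
\textit{Ann. Probab.}, 48(5):2145--2175, 2020.

\bibitem{Arcones}
M.~A. Arcones.
Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors.
\textit{Ann. Probab.}, 22(4):2242--2274, 1994.

\bibitem{AW}
J.-M. Aza\"{\i}s and M.~Wschebor.
\textit{Level sets and extrema of random processes and fields}.
Wiley, 2009.

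\bibitem{BM}
J.~Benatar and R.~W. Maffucci.
Random waves on $\T^3$: nodal area variance and lattice point correlations.
\textit{Int. Math. Res. Not.}, 2019(10):3032--3075, 2019.

\bibitem{Bernays}
P.~Bernays.
\textit{\"Uber die Darstellung von positiven, ganzen Zahlen durch die primitiven, bin\"aren quadratischen Formen einer nicht-quadratischen Diskriminante}.
Dissertation, G\"ottingen, 1912.

\bibitem{Berry}
M.~V. Berry.
Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature.
\textit{J. Phys. A}, 35(13):3025--3038, 2002.

\bibitem{Birch}
B.~J. Birch.
Forms in many variables.
\textit{Proc. Roy. Soc. London Ser. A}, 265:245--263, 1962.

\bibitem{Cam}
V.~Cammarota.
Nodal area distribution for arithmetic random waves.
\textit{Trans. Amer. Math. Soc.}, 372:3539--3564, 2019.

\bibitem{Dias}
D.~Dias.
The angular distribution of integral ideal numbers with a fixed norm in quadratic extensions.
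arXiv:1404.6271, 2014.

\bibitem{Duke}
W.~Duke.
Hyperbolic distribution problems and half-integral weight Maass forms.
\textit{Invent. Math.}, 92(1):73--90, 1988.

\bibitem{DSP}
W.~Duke and R.~Schulze-Pillot.
Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids.
\textit{Invent. Math.}, 99(1):49--57, 1990.

\bibitem{Erdos}
P.~Erd\H{o}s.
On sets of distances of $n$ points in Euclidean space.
\textit{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 5:165--169, 1960.

\bibitem{EH}
P.~Erd\H{o}s and R.~R. Hall.
On the angular distribution of Gaussian integers with fixed norm.
\textit{Discrete Math.}, 200:87--94, 1999.

\bibitem{Gass}
L.~Gass.
Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points.
arXiv:2501.07356, 2025.

\bibitem{Iwaniec}
H.~Iwaniec.
Fourier coefficients of modular forms of half-integral weight.
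\textit{Invent. Math.}, 87(2):385--401, 1987.

\bibitem{Jubin}
B.~Jubin.
Closed Kac--Rice type formulas on Riemannian manifolds.
arXiv:1901.01629, 2019.

\bibitem{KKW}
M.~Krishnapur, P.~Kurlberg and I.~Wigman.
Nodal length fluctuations for arithmetic random waves.
\textit{Ann. of Math. (2)}, 177(2):699--737, 2013.

\bibitem{Kubilius}
J.~Kubilius.
On some problems of the geometry of prime numbers (in Russian).
\textit{Mat. Sbornik N.S.}, 31(73):507--542, 1952.

\bibitem{MR}
R.~W. Maffucci and A.~Rivera.
On the limiting behaviour of arithmetic toral eigenfunctions.
arXiv:2106.11147, 2021.

\bibitem{Magyar}
\'A.~Magyar.
Diophantine equations and ergodic theorems.
\textit{Amer. J. Math.}, 124(5):921--953, 2002.

\bibitem{MPRW}
D.~Marinucci, G.~Peccati, M.~Rossi and I.~Wigman.
Non-universality of nodal length distribution for arithmetic random waves.
\textit{Geom. Funct. Anal.}, 26(3):926--960, 2016.

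\bibitem{ORW}
F.~Oravecz, Z.~Rudnick and I.~Wigman.
The Leray measure of nodal sets for random eigenfunctions on the torus.
\textit{Ann. Inst. Fourier}, 58(1):299--335, 2008.

\bibitem{RW}
Z.~Rudnick and I.~Wigman.
On the volume of nodal sets for eigenfunctions of the Laplacian on the torus.
\textit{Ann. Henri Poincar\'e}, 9(1):109--130, 2008.

\bibitem{ST1}
M.~Stecconi and A.~P. Todino.
New chaos decomposition of Gaussian nodal volumes.
arXiv:2505.22350, 2025.

\bibitem{ST2}
M.~Stecconi and A.~P. Todino.
Statistics on Yau's conjecture: variance asymptotics.
arXiv:2607.09946, 2026.

\bibitem{Zyg}
A.~Zygmund.
On Fourier coefficients and transforms of functions of two variables.
\textit{Studia Math.}, 50:189--201, 1974.

\end{thebibliography}

\end{document}
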